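\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Convergence in shape of Steiner symmetrizations\\ of compact sets and functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract}. Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c} \cite{BBGV} asked whether successive Steiner symmetrals always converge up to rotations. Ulivelli \cite{U} recently proved this for convex bodies. We prove it for all compact sets, for $L^p$ functions, and for the distribution of the gradient of a Sobolev function. The symmetrizations may have any codimension, and the rotations depend only on the sequence of subspaces. We also describe the limits in terms of a reflection group, and we characterize the sequences for which no rotations are needed.

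\section{Introduction}

Many geometric and functional inequalities are proved by repeating Steiner symmetrization and passing to a limit. The limit is well understood when the directions are chosen favorably. Independent uniform directions almost surely lead to a ball \cite{Ma,VS,V,BF}. Directions taken from a finite set always give a convergent sequence, as shown by Klain \cite{K} for convex bodies and in \cite{BBGV} for compact sets. Coupier and Davydov \cite{CD} showed that Steiner and Minkowski symmetrization round all convex bodies along the same sequences. Bianchi, Gardner and Gronchi \cite{BGG} showed that these sequences also round all compact sets.

For general directions the symmetrals need not converge, even if the directions are dense \cite{BKLYZ,BF}. Bianchi, Burchard, Gronchi and Vol\v{c}i\v{c} \cite{BBGV} proved that if the angles between consecutive directions are square summable, then the symmetrals of a compact set converge after suitable rotations. They called this {\it convergence in shape}, and asked whether it holds with no assumption on the directions. Ulivelli \cite{U} has answered the question for convex bodies. His extension to compact sets concerns Minkowski symmetrization. Here we answer the question for Steiner symmetrization of arbitrary compact sets and functions.

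Let $n\geq2$, and let $H_1,H_2,\dots$ be any linear subspaces of $\R^n$ with $1\leq\dim H_m\leq n-1$. Let $S_H$ denote Steiner symmetrization about $H$, also called Schwarz symmetrization when $\dim H<n-1$. Put
$$S_{m,k}=S_{H_m}\cdots S_{H_{k+1}},\qquad m\geq k\geq0.$$
An orthogonal map $g$ acts on functions by $gf=f\circ g^{-1}$.

\begin{thm}\label{main}
There are rotations $R_m\in SO(n)$, depending only on the sequence $(H_m)$, such that the following hold for every $k\geq0$ as $m\to\infty$.

{\rm (i)} For every nonempty compact set $K$, the sets $R_mS_{m,k}K$ converge in the Hausdorff metric.

{\rm (ii)} For every nonnegative $f\in L^p(\R^n)$, $1\leq p<\infty$, the functions $R_mS_{m,k}f$ converge in $L^p$. If $f\geq 0$ is continuous and vanishes at infinity, they converge uniformly.

{\rm (iii)} For every nonnegative $f\in W^{1,1}(\R^n)$ supported in an open centered ball $D$, the images of Lebesgue measure on $D$ under the maps $\nabla(R_mS_{m,k}f)$ converge weakly.
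\end{thm}

Write $T_kf$ for the limit in (ii). By a {\it reflection group} we mean the closure in $O(n)$ of a group generated by reflections in hyperplanes. The hyperplanes of all the reflections that it contains are its {\it mirrors}. A set or function is {\it $G$-symmetric} if it is fixed by $S_H$ for every mirror $H$ of the reflection group $G$.

\begin{thm}\label{limits}
There is a reflection group $G$, depending only on $(H_m)$ and $(R_m)$, with the following properties.

{\rm (i)} All the limits in Theorem \ref{main}{\rm (i)} and {\rm (ii)} are $G$-symmetric.

{\rm (ii)} If $f\in L^p(\R^n)$, $1\leq p<\infty$, is nonnegative and $G$-symmetric, then $T_k(R_k^{-1}f)\to f$ in $L^p$ as $k\to\infty$.
\end{thm}

Thus the closure in $L^p$ of the set of all limits is exactly the set of nonnegative $G$-symmetric functions. For convex bodies and hyperplanes, convergence in shape is the result of \cite{U}. For square summable angles it is the result of \cite{BBGV}. Part (iii) of Theorem \ref{main} cannot be improved to strong convergence in $W^{1,p}$, which may fail \cite{Bu}.

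\section{Outline of the proof}

For convex bodies, the Steiner symmetral is contained in the Minkowski symmetral, which depends linearly on the support function. This inclusion is used in \cite{CD,U}. A support function only sees the convex hull, so a different linear model is needed for general sets.

Our model resembles a step in Lin's proof of the affine Orlicz P\'olya-Szeg\H{o} principle \cite{L}. The central step there is the inequality
\begin{equation}\label{lin}
\int\phi\Big(\big(y',\tfrac{t+s}{2}\big)\cdot\nabla Sf\Big)\leq
\frac12\int\phi\big((y',t)\cdot\nabla f\big)+\frac12\int\phi\big((y',-s)\cdot\nabla f\big),
\end{equation}
where $S$ is the symmetrization about $e_n^\perp$ and the convex function $\phi$ need be neither even nor homogeneous. For $s=t$ this says that, against convex test functions, the symmetral lies below the average of $f$ and its mirror image. In that case it also follows from the inequality of Cianchi and Fusco \cite{CF}. Lin extracts one monotone quantity from (\ref{lin}). We keep all convex test functions at once, and proceed in three steps.

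First, we prove the same comparison for the mass distribution $f\,dx$ and iterate it. We then test with $C\Theta+\varphi$ and $C\Theta-\varphi$, where $\Theta$ is radial and strictly convex and $\varphi$ is an arbitrary smooth test function. This device is familiar from the study of the convex order in probability. It shows that, from time $k$ on, the nonlinear process differs from repeated averaging by at most the remaining decrease of one monotone sequence. This error tends to zero as $k\to\infty$.

Second, repeated averaging is a convolution product on $O(n)$. By a theorem of Csisz\'ar \cite{Cs}, such products converge after suitable shifts. The shifts are our rotations. We pass from functions to compact sets by means of parallel sets, as in \cite{BBGV}.

Third, Csisz\'ar's theorem attaches a closed subgroup $G$ to the product. We show that $G$ is generated by reflections. Results of Eaton and Perlman \cite{EP1,EP2} then lead to Theorem \ref{limits}.

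\section{Notation and preliminary results}

We write $B$ for the closed unit ball and $|E|$ for the volume of $E$. Let $\Gamma_H\subset O(n)$ be the group of maps fixing $H$ pointwise. It is generated by its reflections. Let $\mu_H$ be its Haar probability measure, and put
$$M_H\psi(x)=\int\psi(gx)\,d\mu_H(g).$$
We abbreviate $\Gamma_{H_m}$ and $\mu_{H_m}$ to $\Gamma_m$ and $\mu_m$.

\subsection{Steiner symmetrization}

For compact $K$, the set $S_HK$ is obtained by replacing each nonempty section $K\cap(x+H^\perp)$, $x\in H$, by the closed ball in $x+H^\perp$ with center $x$ and the same measure. For $f\geq0$, the function $S_Hf$ is the symmetric decreasing rearrangement of $f$ on each $x+H^\perp$. We use the following standard facts (see \cite{BS,BGG}).

(S1) The map $S_H$ preserves order and $L^p$ norms, is positively homogeneous, and is nonexpansive in $L^p$ for $1\leq p\leq\infty$. Also $S_H1_K=1_{S_HK}$ almost everywhere.

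(S2) It does not increase the Lipschitz constant, and it preserves the property of being supported in a given centered ball.

(S3) For compact $K$ and $\delta>0$, we have $S_HK+\delta B\subset S_H(K+\delta B)$.

A continuous $f$ is fixed by $S_{u^\perp}$ exactly when $t\mapsto f(x+tu)$ is even and nonincreasing on $[0,\infty)$ for all $x\in u^\perp$. A compact set is fixed exactly when it contains the segment from each of its points to the mirror image of that point. These properties pass to uniform and Hausdorff limits, also when $u$ varies and converges. A symmetral about $H$ has them for every hyperplane containing $H$.

The next result is due to Cianchi and Fusco \cite{CF} for hyperplanes and to Capriani \cite{Ca} in general.

\begin{pro}\label{PS}
Let $f\in W^{1,1}(\R^n)$ be nonnegative with compact support. Let $\Psi:\R^n\to[0,\infty)$ be convex and $\Gamma_H$-invariant, with $\Psi(0)=0$. Then $S_Hf\in W^{1,1}(\R^n)$ and $\int\Psi(\nabla S_Hf)\leq\int\Psi(\nabla f)$.
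\end{pro}

\subsection{Measures on the orthogonal group}

For a probability measure $\nu$ on $O(n)$, let $g\nu$ and $\nu g$ be its left and right translates. Representations are finite dimensional, real and orthogonal. In a representation $\pi$ we put $\hat\nu=\int\pi(g)\,d\nu(g)$, so that $\widehat{\eta*\nu}=\hat\eta\hat\nu$. By the Peter-Weyl theorem, these operators determine $\nu$, and their convergence in every $\pi$ is equivalent to weak convergence. Strict convexity of the Euclidean norm gives
\begin{equation}\label{strict}
|\hat\eta w|=|w|\quad\Longrightarrow\quad gw=\hat\eta w\ \text{ for all } g\in\operatorname{supp}\eta .
\end{equation}
We also apply this to operators $w$, with left multiplication and the Hilbert-Schmidt norm. The Haar probability measure of a closed subgroup $G$ is denoted by $\omega_G$.

\subsection{Reflection groups}

\begin{pro}[Eaton and Perlman \cite{EP1,EP2}]\label{EP}
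Let $G$ be a reflection group.

{\rm (a)} There is an orthogonal decomposition $\R^n=V_0\oplus\dots\oplus V_s$ such that $G=W\times O(V_1)\times\dots\times O(V_s)$, where $W$ is a finite reflection group on $V_0$.

{\rm (b)} Let $f$ be smooth and $G$-invariant, and suppose that $(x\cdot u)(\nabla f(x)\cdot u)\leq0$ for all $x$ and all mirrors $u^\perp$. Then $f(y)\geq f(x)$ whenever $y\in\conv(Gx)$.
\end{pro}

\begin{lem}\label{classes}
Let $G$ be a closed subgroup of $O(n)$.

{\rm (a)} The reflections in $G$ form finitely many conjugacy classes, each compact.

{\rm (b)} If a union $\mathcal R$ of these classes generates a dense subgroup of $G$, then $\mathcal R$ contains every reflection in $G$.

{\rm (c)} If $G$ is a reflection group, every $a\in O(n)$ that preserves all $G$-orbits belongs to $G$.
\end{lem}

\begin{proof}
(a) If two reflections $\sigma,\tau\in G$ are close, then $\sigma\tau=e^Y$ for a small $Y$ in the Lie algebra of $G$. From $\tau e^Y\tau=e^{-Y}$ we get $\tau Y\tau=-Y$, so $\sigma=e^{Y/2}\tau e^{-Y/2}$. Hence each class is open in the compact set of reflections of $G$.

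(b) Use Proposition \ref{EP}(a). Every reflection of $G$ lies in one factor. The set $\mathcal R$ must meet each $O(V_i)$, and so contains all its reflections. Also $\mathcal R\cap W$ generates $W$. Suppose that it misses a class $\mathcal C$ of reflections of $W$. Let $p$ be a product of linear forms, one defining each mirror of $\mathcal C$. Each element of $W$ sends $p$ to $\pm p$. A reflection sends $p$ to $-p$ exactly when $p$ vanishes on its mirror, since the factors of $p$ are distinct. So $p$ is fixed by $\mathcal R\cap W$, hence by $W$, but not by $\mathcal C$. This is a contradiction.

(c) The map $a$ preserves each $V_i$. The space $V_0$ is the finite union of the subspaces $\{x\in V_0:ax=wx\}$, $w\in W$, and so equals one of them.
\end{proof}

\section{Steiner symmetrization and averaging}

Let $\nu_{m,k}=\mu_m*\dots*\mu_{k+1}$ for $m>k$, and let $\nu_{m,k}$ be the unit mass at the identity for $m\leq k$.

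\begin{definition}
A sequence $(\gamma_m)_{m\geq k_0}$ of finite measures on $\R^n$ with finite first moments is {\it subordinate} if
\begin{equation}\label{sub}
\int\psi\,d\gamma_m\leq\int M_{H_m}\psi\,d\gamma_{m-1}
\end{equation}
for all $m>k_0$ and all convex Lipschitz functions $\psi$.
\end{definition}

Taking $\psi=\pm1$ shows that all the $\gamma_m$ have the same mass.

\begin{lem}\label{two}
Let $f\geq0$ be supported in an open centered ball $D$, and put $f_m=S_{m,k_0}f$.

{\rm (a)} If $f$ is bounded and measurable, the measures $f_m\,dx$ are subordinate.

{\rm (b)} If $f\in W^{1,1}(\R^n)$, the images of Lebesgue measure on $D$ under $\nabla f_m$ are subordinate.
\end{lem}

\begin{proof}
It suffices to treat one symmetrization $S_H$.

(a) On each $x+H^\perp$ with $x\in H$, the function $M_H\psi$ is convex and radial about $x$. It is therefore nondecreasing in the distance from $x$. Among subsets of $x+H^\perp$ of given measure, the ball centered at $x$ minimizes its integral. Apply this to the level sets of $f$, and use the $\Gamma_H$-invariance of $S_Hf$. This gives
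$$\int\psi\,S_Hf=\int(M_H\psi)\,S_Hf\leq\int(M_H\psi)\,f.$$

(b) Both gradients have integral zero, so equality holds in (\ref{sub}) for affine $\psi$. We may thus assume that $\psi\geq\psi(0)=0$. Since $\nabla S_Hf(gx)=g\nabla S_Hf(x)$ for $g\in\Gamma_H$, Proposition \ref{PS} gives
$$\int\psi(\nabla S_Hf)=\int(M_H\psi)(\nabla S_Hf)\leq\int(M_H\psi)(\nabla f).\qedhere$$
\end{proof}

The next lemma turns the one-sided comparison into a two-sided estimate. Put $\Theta(x)=\sqrt{1+|x|^2}$.

\begin{lem}\label{linear}
Let $(\gamma_m)_{m\geq k_0}$ be subordinate, and let $m\geq k\geq k_0$. For convex Lipschitz $\psi$,
\begin{equation}\label{iter}
\int\psi\,d\gamma_m\leq\iint\psi(gx)\,d\nu_{m,k}(g)\,d\gamma_k(x).
\end{equation}
The numbers $a_m=\int\Theta\,d\gamma_m$ are nonincreasing. For each $\varphi\in C^2_c(\R^n)$ there is a constant $C_\varphi$ such that, for all $R\in O(n)$,
\begin{equation}\label{est}
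\Big|\int\varphi(Rx)\,d\gamma_m(x)-\iint\varphi(Rgx)\,d\nu_{m,k}(g)\,d\gamma_k(x)\Big|\leq C_\varphi(a_k-a_m).
\end{equation}
\end{lem}

\begin{proof}
The operators $M_H$ preserve the class of convex Lipschitz functions, so (\ref{iter}) follows by induction. Since $\Theta$ is radial, (\ref{iter}) gives $a_m\leq a_k$. The Hessian of $\Theta$ is positive definite, so $C_\varphi\Theta\pm\varphi$ are convex for some $C_\varphi$. Then $C_\varphi\Theta\pm\varphi\circ R$ are convex too. Inserting these two functions in (\ref{iter}) gives (\ref{est}).
\end{proof}

\section{Definition and basic properties of the limit group}

\begin{definition}
A sequence $R_m\in SO(n)$ is {\it admissible} if, for every $k\geq0$, the measures $R_m\nu_{m,k}$ converge weakly to a limit $\lambda_k$. Its {\it limit group} is the closed subgroup
$$G=\{g\in O(n):\ g\lambda_k=\lambda_k\text{ for all }k\}.$$
\end{definition}

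The following lemma is a case of Csisz\'ar's theorem \cite{Cs}. We include a proof.

\begin{lem}\label{csiszar}
Admissible sequences exist. For each of them, $\lambda_kR_k^{-1}\to\omega_G$ as $k\to\infty$.
\end{lem}

\begin{proof}
The sequences $\Lambda_m=(\nu_{m,k})_{k\geq0}$ lie in a compact metric space, on which $O(n)$ acts by left translation. Let $\Lambda=(\lambda_k)$ and $\Lambda'=(\lambda_k')$ be limits of $\Lambda_m$ along subsequences $m_j<m_j'$. We may assume that $\nu_{m_j',m_j}\to\eta$. Then $\lambda_k'=\eta*\lambda_k$ for all $k$. In every representation the norm of $\hat\nu_{m,k}$ is nonincreasing in $m$, so $\hat\lambda_k$ and $\hat\lambda_k'$ have the same norm. By (\ref{strict}), $\Lambda'=g\Lambda$ for any $g\in\operatorname{supp}\eta$.

Thus all limit points lie in the orbit of $\Lambda$. If $R_m\in O(n)$ minimizes the distance from $R_m\Lambda_m$ to $\Lambda$, compactness gives $R_m\Lambda_m\to\Lambda$. Multiplying $R_m$ on the right by a reflection in $\Gamma_m$ does not change $R_m\nu_{m,k}$ for $k<m$. So we can take $R_m\in SO(n)$.

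Now let $(R_m)$ be admissible. For $l\geq k$,
$$\lambda_k=\lambda_l*\nu_{l,k}=(\lambda_lR_l^{-1})*(R_l\nu_{l,k}).$$
Hence any limit point $\eta$ of $\lambda_lR_l^{-1}$ satisfies $\lambda_k=\eta*\lambda_k$ for all $k$. By (\ref{strict}), $\eta$ is supported in $G$. It is also left $G$-invariant, because each $\lambda_lR_l^{-1}$ is. So $\eta=\omega_G$.
\end{proof}

\begin{pro}\label{group}
The limit group $G$ of an admissible sequence is a reflection group. Every conjugacy class of reflections in $G$ contains a limit $\lim_jR_{m_j}\sigma_jR_{m_j}^{-1}$, where $m_j\to\infty$ and $\sigma_j$ is a reflection in $\Gamma_{m_j}$.
\end{pro}

\begin{proof}
In any representation, $P_m=\hat\mu_m$ is the orthogonal projection onto the vectors fixed by $\Gamma_m$.

{\it Step 1: a trajectory.} The group $G$ is the intersection of the stabilizers of the operators $\hat\lambda_k$, over all $k$ and all representations. Decreasing chains of closed subgroups of $O(n)$ terminate, so finitely many of these operators suffice. Let $v$ be their direct sum, and let $v_m$ be the direct sum of the corresponding operators $\hat\nu_{m,k}$. Then $v$ has stabilizer $G$, and $R_mv_m\to v$. From now on $m$ is large. We have $v_m=P_mv_{m-1}$, so the numbers $\delta_m=|v_m-v_{m-1}|$ satisfy
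\begin{equation}\label{square}
\sum_m\delta_m^2=\sum_m\big(|v_{m-1}|^2-|v_m|^2\big)<\infty.
\end{equation}

The orbit $O(n)v$ is a compact submanifold. The nearest point map $\rho$ onto it is smooth and equivariant in a neighborhood of the orbit. Put $z_m=\rho(v_m)$. Then $\Gamma_m$ fixes $z_m$, and $z_m-z_{m-1}=O(\delta_m)$. For $g\in\Gamma_m$ we have $|gv_{m-1}-v_m|=\delta_m$, and so
$$gz_{m-1}=\rho(gv_{m-1})=z_m+D\rho(v_m)(gv_{m-1}-v_m)+O(\delta_m^2).$$
Averaging over $\Gamma_m$ removes the linear term:
\begin{equation}\label{zm}
P_mz_{m-1}=z_m+O(\delta_m^2).
\end{equation}

{\it Step 2: a moving frame.} Let $\mathfrak m$ be the orthogonal complement of the Lie algebra of $G$ in that of $O(n)$. It is invariant under conjugation by $G$. The map $X\mapsto Xv$ is injective on $\mathfrak m$, and $X\mapsto e^Xv$ is a chart of the orbit near $v$. We can therefore choose $h_m\in O(n)$ inductively so that
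$$h_mv=z_m,\qquad h_{m-1}=h_me^{X_m},\qquad X_m\in\mathfrak m,\qquad X_m=O(\delta_m).$$
The group $\Gamma_m'=h_m^{-1}\Gamma_mh_m$ fixes $v$, so it is contained in $G$. Since $R_mh_mv=\rho(R_mv_m)\to v$, all limit points of $R_mh_m$ lie in $G$.

Let $\bar X_m\in\mathfrak m$ be the average of $gX_mg^{-1}$ over $g\in\Gamma_m'$. If $w$ is a vector fixed by $\Gamma_m'$ in some representation, then
$$h_m^{-1}P_mh_{m-1}w=\int_{\Gamma_m'}ge^{X_m}g^{-1}w\,dg=w+\bar X_mw+O(\delta_m^2).$$
Taking $w=v$ and using (\ref{zm}), we get $\bar X_mv=O(\delta_m^2)$, and hence $\bar X_m=O(\delta_m^2)$. Therefore
\begin{equation}\label{frame}
P_mh_{m-1}w=h_mw+O(\delta_m^2)
\end{equation}
for every such $w$, with a constant depending on $|w|$ and the representation but not on $m$.

{\it Step 3: generation.} Let $\mathcal R$ be the union of those conjugacy classes of reflections in $G$ that meet $\Gamma_m'$ for infinitely many $m$. Let $N$ be the closed subgroup generated by $\mathcal R$. By Lemma \ref{classes}(a), $\Gamma_m'\subset N$ for all large $m$.

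Let $w$ be fixed by $N$. The $P_m$ are contractions, so summing (\ref{frame}) gives, for large $k$,
$$|\hat\nu_{m,k}h_kw-h_mw|\leq C\sum_{i>k}\delta_i^2.$$
Letting $m\to\infty$ and using (\ref{square}), we find that $|\hat\lambda_kh_kw|\to|w|$ as $k\to\infty$. On the other hand, Lemma \ref{csiszar} and Step 2 give
$$\hat\lambda_kh_kw=(\hat\lambda_kR_k^{-1})(R_kh_k)w\to\hat\omega_Gw.$$
By (\ref{strict}), $w$ is fixed by $G$. Taking $w=\hat\omega_N$ in every representation shows that $g\omega_N=\omega_N$ for all $g\in G$. Hence $G=N$, and $G$ is a reflection group.

By Lemma \ref{classes}(b), every class $\mathcal C$ of reflections in $G$ contains elements $\tau_j\in\Gamma_{m_j}'$ with $m_j\to\infty$. Put $\sigma_j=h_{m_j}\tau_jh_{m_j}^{-1}\in\Gamma_{m_j}$. Along a subsequence, $\tau_j$ converges in $\mathcal C$ and $R_{m_j}h_{m_j}$ converges in $G$. So $R_{m_j}\sigma_jR_{m_j}^{-1}$ converges to an element of $\mathcal C$.
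\end{proof}

\section{Proof of the main theorems}

We prove Theorems \ref{main} and \ref{limits} for an arbitrary admissible sequence $(R_m)$ and its limit group $G$.

\begin{pro}\label{conv}
If $(\gamma_m)$ is subordinate, then the images $R_m\gamma_m$ converge weakly to a $G$-invariant measure.
\end{pro}

\begin{proof}
Let $\varphi\in C_c^2(\R^n)$ and $a_\infty=\lim a_m$. Put
$$L_k(\varphi)=\iint\varphi(gx)\,d\lambda_k(g)\,d\gamma_k(x).$$
By (\ref{est}) with $R=R_m$,
$$\limsup_{m\to\infty}\Big|\int\varphi\,d(R_m\gamma_m)-L_k(\varphi)\Big|\leq C_\varphi(a_k-a_\infty).$$
The right side tends to zero as $k\to\infty$. So $\int\varphi\,d(R_m\gamma_m)$ converges, and its limit is $\lim_kL_k(\varphi)$. Each $L_k$ is $G$-invariant. Finally, the measures $R_m\gamma_m$ are tight, because $(a_m)$ is bounded.
\end{proof}

{\bf\noindent Proof of Theorem \ref{main}.} Part (iii) follows from Lemma \ref{two}(b) and Proposition \ref{conv}.

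For (ii), first let $f\geq0$ be Lipschitz with compact support. By Lemma \ref{two}(a) and Proposition \ref{conv}, the functions $R_mS_{m,k}f$ converge weakly as measures. By (S2) they are uniformly Lipschitz and supported in a fixed ball, so they converge uniformly. The general case follows by density and nonexpansiveness. The limit $T_kf$ is $G$-invariant. The map $T_k$ inherits from (S1) monotonicity, homogeneity, nonexpansiveness and preservation of the integral.

For (i), put $K_m=S_{m,k}K$ and fix $\delta>0$. Let $u_m$ be the indicator function of $K_m+\delta B$, and let $b_m=\int u_m$. By (S3), $u_m\leq S_{m,l}u_l$ almost everywhere for $m\geq l\geq k$. Hence $b_m$ decreases to a limit $b_\infty$, and $\|S_{m,l}u_l-u_m\|_1=b_l-b_m$. By (ii),
$$\limsup_{m\to\infty}\|R_mu_m-T_lu_l\|_1\leq b_l-b_\infty .$$
Letting $l\to\infty$, we see that $R_mu_m$ converges in $L^1$ to a $G$-invariant function.

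If two compact sets have Hausdorff distance greater than $2\delta$, then the symmetric difference of their $\delta$-parallel sets contains a ball of radius $\delta$. So $R_mK_m$ and $R_lK_l$ are within distance $2\delta$ for all large $m$ and $l$. For each $g\in G$, so are $gR_mK_m$ and $R_mK_m$. As $\delta$ is arbitrary, $R_mK_m$ converges, and its limit is $G$-invariant. \qed

\medskip
{\bf\noindent Proof of Theorem \ref{limits}.} (i) Let $f\geq0$ be Lipschitz with compact support. For each reflection $\sigma\in\Gamma_m$ with $m>k$, the function $R_mS_{m,k}f$ is fixed by the symmetrization about the mirror of $R_m\sigma R_m^{-1}$. By Proposition \ref{group} and uniform convergence, $T_kf$ is fixed by the symmetrization about one mirror from each conjugacy class. Since $T_kf$ is $G$-invariant, it is $G$-symmetric. Density gives the result for all $f$. The same argument with Hausdorff limits applies to compact sets.

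(ii) Write $U_kf=T_k(R_k^{-1}f)$. First let $C$ be a $G$-invariant convex body, and let $\psi$ be the distance from $C$. Apply (\ref{iter}) to the convex function $\psi\circ R_m$ and the process started from $R_k^{-1}1_C$ at time $k$. Letting $m\to\infty$ gives
$$\int\psi\,U_k1_C\leq\int_C\int\psi(gx)\,d(\lambda_kR_k^{-1})(g)\,dx .$$
By Lemma \ref{csiszar}, the right side tends to $\int_C\int\psi(gx)\,d\omega_G(g)\,dx=0$. Since $0\leq U_k1_C\leq1$ and $\int U_k1_C=|C|$, it follows that $U_k1_C\to1_C$ in $L^1$.

Next let $f\geq0$ be smooth, compactly supported and $G$-symmetric. Suppose that $0<t<f(x)$. By Proposition \ref{EP}(b), the open set $\{f>t\}$ contains $\conv(Gx)$. It therefore contains the $G$-invariant convex body $\conv(Gx)+\varepsilon B$ for some $\varepsilon>0$. Hence $f=\sup_jt_j1_{C_j}$ for countably many $t_j>0$ and $G$-invariant convex bodies $C_j$. For each $J$,
$$U_kf\geq\max_{j\leq J}t_jU_k1_{C_j}\longrightarrow\max_{j\leq J}t_j1_{C_j}\quad\text{in }L^1 .$$
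Letting $J\to\infty$ shows that $\|(f-U_kf)_+\|_1\to0$. The functions $f$ and $U_kf$ have equal integrals and are uniformly bounded, so $U_kf\to f$ in $L^p$.

Finally, a general $G$-symmetric $f\in L^p$ is approximated by convolving $\min\{f,j\}1_{jB}$ with smooth, compactly supported, radially decreasing kernels. These functions are $G$-symmetric, because a convolution of symmetric decreasing functions on a line is symmetric decreasing. Nonexpansiveness of $U_k$ completes the proof. \qed

\section{The Orlicz-Sobolev affine balls}

Let $\phi:\R\to[0,\infty)$ be convex and not identically zero, with $\phi(0)=0$. Put $\Phi(t)=\max\{\phi(t),\phi(-t)\}$. For a fixed $\kappa>0$, let
$$B_\phi(f)=\Big\{y\in\R^n:\ \int\phi(y\cdot\nabla f)\,dx\leq\kappa\Big\}.$$
When $\kappa$ is the volume of the domain of $f$, this is the Orlicz-Sobolev affine ball of \cite{L}. There, a convergent subsequence of these bodies is extracted along a special sequence of symmetrizations. We show that, after rotation, the whole sequence converges for any choice of subspaces.

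\begin{thm}
Let $f\in W^{1,1}(\R^n)$ be nonzero and nonnegative, with compact support. Suppose that $\int\Phi(c|\nabla f|)<\infty$ for all $c>0$. Then $B_\phi(R_mS_{m,0}f)$ converges in the Hausdorff metric.
\end{thm}

\begin{proof}
Put $f_m=R_mS_{m,0}f$. Let $\gamma$ be the limit in Theorem \ref{main}(iii), for a ball $D$ of radius $r$. Apply Proposition \ref{PS} to $\Psi(\xi)=(\Phi(c|\xi|)-t)_+$ and let $t\to\infty$. This shows that the functions $\Phi(c|\nabla f_m|)$ are uniformly integrable. The same is true of $|\nabla f_m|$. Hence the convex functions $F_m(y)=\int\phi(y\cdot\nabla f_m)$ converge pointwise, and so locally uniformly, to $F(y)=\int\phi(y\cdot\xi)\,d\gamma(\xi)$.

Integration along lines gives
$$\int(y\cdot\xi)_+\,d\gamma=\lim_{m\to\infty}\frac12\int|y\cdot\nabla f_m|\geq\frac{|y|}{2r}\|f\|_1 .$$
So $\gamma$ charges every open half-space bounded by a hyperplane through the origin. Therefore $L=\{F\leq\kappa\}$ contains no ray, and it is a convex body with the origin in its interior. By convexity, $F\leq(1-\varepsilon)\kappa$ on $(1-\varepsilon)L$, and $F\geq(1+\varepsilon)\kappa$ on the boundary of $(1+\varepsilon)L$. For large $m$, the set $B_\phi(f_m)$ thus lies between these two bodies.
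\end{proof}

\section{Convergence and convergence in shape}

We now determine when the rotations can be omitted.

\begin{thm}\label{criterion}
The following are equivalent.

{\rm (a)} For every $k$ and every convex body $K$, the sequence $S_{m,k}K$ converges.

{\rm (b)} For every $k$, the measures $\nu_{m,k}$ converge weakly.

{\rm (c)} All the conclusions of Theorem \ref{main} hold with $R_m=I$.
\end{thm}

\begin{proof}
Condition (b) says that $R_m=I$ is admissible, so it implies (c). Clearly (c) implies (a).

Assume (a). Let $(R_m)$ be admissible, and let $a,b$ be limit points of $R_m^{-1}$. Then $aT_k1_K=bT_k1_K$ for all $k$ and all convex bodies $K$. Take $K=R_k^{-1}C$ with $C=\conv(Gx)+B$, and let $k\to\infty$. Theorem \ref{limits}(ii) gives $aC=bC$. So $a^{-1}b$ preserves $\conv(Gx)$. It then preserves $Gx$, which is the set of points of norm $|x|$ in $\conv(Gx)$. By Lemma \ref{classes}(c), $a^{-1}b\in G$, and hence $a\lambda_k=b\lambda_k$. Thus $\nu_{m,k}=R_m^{-1}(R_m\nu_{m,k})$ has only one limit point.
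\end{proof}

In the plane, the rotations and the group can be computed. Let $H_m$ be the line with angle $\theta_m$, and put $\alpha_m=\theta_m-\theta_{m-1}$. The integers $j$ with $\sum_m\sin^2(j\alpha_m)<\infty$ form a group, since $|\sin(s+t)|\leq|\sin s|+|\sin t|$. Write this group as $q\mathbb Z$ with $q\geq0$.

\begin{thm}
Let $n=2$.

{\rm (a)} If $q=0$, then $R_m=I$ is admissible and $G=O(2)$. In particular, the symmetrals of every compact set converge to the centered disc of the same area.

{\rm (b)} If $q\geq1$, write $\alpha_m=\pi p_m/q+\varepsilon_m$ with $p_m\in\mathbb Z$ and $|\varepsilon_m|\leq\pi/(2q)$. Then the rotations by $-\theta_1-\sum_{i=2}^m\varepsilon_i$ are admissible, and $G$ is dihedral of order $2q$. The conditions of Theorem \ref{criterion} hold if and only if $\sum\varepsilon_m$ converges.
\end{thm}

\begin{proof}
The nontrivial irreducible representations of $O(2)$ are the determinant, on which $P_m=0$, and planar representations indexed by $j\geq1$. In the $j$-th one, $P_m$ is the projection onto $e(j\theta_m)$, where $e(t)=(\cos t,\sin t)$. Hence
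$$\hat\nu_{m,k}=\Big(\prod_{i=k+2}^m\cos(j\alpha_i)\Big)\,e(j\theta_m)\otimes e(j\theta_{k+1}).$$
This tends to zero if $j\notin q\mathbb Z$, so for $q=0$ we have $\nu_{m,k}\to\omega_{O(2)}$. A compact limit set is then a centered disc, by Theorem \ref{limits}(i). It has the area of $K$, because $S_{m,k}1_K$ also converges in $L^1$ to the indicator of a disc, and the argument for Theorem \ref{main}(i) identifies the two discs as follows. The limit set has area at least $|K|$. For each $\delta>0$ it is contained in the limit of $S_{m,k}\{f>0\}$'s level sets $\{T_kf\geq1\}$, where $f=(1-\operatorname{dist}(\cdot,K)/\delta)_+$, and this set has area $|\{f\geq1\}|=|K|$. This proves (a).

If $q\geq1$, then $\sum\varepsilon_i^2<\infty$. For $j\in q\mathbb Z$ and the stated rotations,
$$R_m\hat\nu_{m,k}=\pm\Big(\prod_{i=k+2}^m\cos(j\varepsilon_i)\Big)\,e(0)\otimes e(j\theta_{k+1}),$$
with a sign independent of $m$. This converges, and the limit is nonzero for large $k$. So $(R_m)$ is admissible, and $G$ is the stabilizer of $e(0)$ in the $q$-th representation, which is dihedral of order $2q$. If $\sum\varepsilon_i$ converges, then so do $R_m$ and $\nu_{m,k}$. Conversely, if all the $\nu_{m,k}$ converge, the case $j=q$ shows that $e(q\sum_{i=2}^m\varepsilon_i)$ converges. Since $\varepsilon_i\to0$, the series converges.
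\end{proof}

\end{document}
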